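\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\bfG}{\mathbf{G}}
\newcommand{\bfX}{\mathbf{X}}
\newcommand{\bfY}{\mathbf{Y}}
\newcommand{\bfZ}{\mathbf{Z}}
\newcommand{\bfU}{\mathbf{U}}
\newcommand{\bfV}{\mathbf{V}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\bfN}{\mathbf{N}}
\newcommand{\bfC}{\mathbf{C}}
\newcommand{\bfD}{\mathbf{D}}
\newcommand{\bfS}{\mathbf{S}}
\newcommand{\bfT}{\mathbf{T}}
\newcommand{\bfF}{\mathbf{F}}
\newcommand{\bfB}{\mathbf{B}}
\newcommand{\bfH}{\mathbf{H}}
\newcommand{\bfO}{\mathbf{O}}
\newcommand{\hX}{\widehat{\mathbf{X}}}
\newcommand{\hY}{\widehat{\mathbf{Y}}}
\newcommand{\hN}{\widehat{\mathbf{N}}}
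\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bA}{\mathbb{A}}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Geometric representations of group actions on arbitrary schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for a scheme with a group action to admit a universal equivariant morphism to a variety. Aizenbud and Bader did this for zero dimensional geometrically reduced schemes; here the scheme is arbitrary. We also show that their criterion by invariant functions has an extension to codimension one, and has none in codimension two.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field, $\bfG$ a $k$-algebraic group and $\Gamma$ an abstract group with a homomorphism to $\bfG(k)$. We keep the conventions of \cite{AB}. Thus varieties are the geometrically reduced separated $k$-schemes of finite type, $\bfG$ is a variety, and $\cC$ stands for the category of $\bfG$-varieties. Let $\bfY$ be a $k$-scheme on which $\Gamma$ acts. A \emph{geometrization} of $\bfY$ is a $\Gamma$-equivariant $k$-morphism from $\bfY$ to an object of $\cC$, and $\bfY$ is \emph{representable} if it has an initial geometrization. We call subsets preserved by $\Gamma$ \emph{invariant} and subsets preserved by $\bfG$ \emph{stable}.

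Motivated by the algebraic representations of ergodic actions of \cite{BF20}, Aizenbud and Bader posed the problem of finding criteria for representability. Their main theorem says that a zero dimensional, geometrically reduced $\bfY$ is representable iff $\cO(\bfY)^\Gamma$ is finite over $k$. Our aim is to remove both assumptions.

The criterion is stated in terms of a space that always exists. Consider equivariant morphisms $\phi:\bfY\to\bfX$, where $\bfX$ is a stable closed subscheme of an object of $\cC$. Call $\phi$ \emph{essential} if it factors through no smaller stable closed subscheme. The essential maps $\phi_j:\bfY\to\bfX_j$ form an inverse system, and we call the locally ringed space $\hY=\varprojlim\bfX_j$ the \emph{hull} of $\bfY$. An essential geometrization $\phi$ is \emph{locally initial} if every geometrization of $\bfY$ factors through a stable open neighborhood of $\phi(\bfY)$.

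\begin{introthm}\label{thm:A}
For any $k$-scheme $\bfY$ with an action of $\Gamma$, the following are equivalent.
\begin{itemize}
\item $\bfY$ is representable.
\item $\hY$ is a variety.
\item The three conditions below hold.
\begin{enumerate}
\item[(a)] $\hY$ is geometrically reduced, it has finitely many irreducible components, and its algebra $k(\hY)^\bfG$ of $\bfG$-invariant rational functions is a finite product of finitely generated field extensions of $k$.
\item[(b)] The sheaf of differentials $\Omega_{\hY/k}$ is of finite type.
\item[(c)] The image of $\hY$ in every $\bfX_j$ is constructible.
\end{enumerate}
\end{itemize}
Moreover, {\rm (a)} and {\rm (b)} hold iff $\bfY$ has a locally initial geometrization $\phi$. In that case $\bfY$ is representable iff $\phi(\bfY)$ has a smallest stable open neighborhood, and this neighborhood represents $\bfY$.
\end{introthm}

None of the conditions can be omitted (Example~\ref{ex:indep}). The main point is that the linear condition (b) suffices, although the local rings of $\hY$ are not assumed to be Noetherian. For normal varieties it reduces to the finite dimensionality of one vector space at each point.

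\begin{introthm}\label{thm:B}
Assume that $k$ is algebraically closed and $\bfY$ is a normal variety. Then {\rm (a)} holds, and {\rm (b)} holds iff the Zariski cotangent space of $\hY$ is finite dimensional at the image of every closed point of $\bfY$.
\end{introthm}

The hull depends on $\bfG$, whereas the criterion of \cite{AB} does not. We next determine how far this independence extends. Say that $\bfY$ is \emph{$\Gamma$-zero dimensional} if every invariant closed subscheme that is locally defined by finitely many equations is open as a set. Zero dimensional schemes have this property. So do schemes of any dimension without nontrivial invariant closed subsets, such as spectra of $\Gamma$-simple algebras.

\begin{introthm}\label{thm:C}
Let $\bfY$ be $\Gamma$-zero dimensional, and either reduced or quasi-compact. Then $\bfY$ is representable iff $\cO(\bfY)^\Gamma$ is finite over $k$ and $\hY$ is geometrically reduced. The representing variety is then, over $\bar k$, a finite disjoint union of orbits.

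In particular, a geometrically reduced $\Gamma$-zero dimensional scheme is representable iff $\cO(\bfY)^\Gamma$ is finite over $k$.
\end{introthm}

In the next theorem a divisor is a reduced closed subscheme of pure codimension one.

\begin{introthm}\label{thm:D}
Assume that $k$ is algebraically closed. Let $\bfY$ be a normal Noetherian scheme whose components are permuted transitively by $\Gamma$, and which has no nonempty invariant closed subset of codimension at least two. The following are equivalent.
\begin{itemize}
\item $\bfY$ and all its invariant divisors are representable.
\item $\cO(\bfD)^\Gamma$ is finite over $k$ for every invariant divisor $\bfD$, and $k(\bfY)^\Gamma$ is either $k$, or the function field of a smooth projective curve of which $\bfY$ misses only finitely many points.
\end{itemize}
These conditions always hold if $\bfY$ is a variety.
\end{introthm}

Here the range of codimensions is optimal. Example~\ref{ex:two} gives an action on $\bA^4$ with two orbits, the closed one of codimension two, which is representable for one group $\bfG$ and not for another. Hence no general criterion can be phrased in terms of $\bfY$ and $\Gamma$ alone.

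For trivial $\bfG$, representability means the existence of a categorical quotient in the category of varieties. Such quotients need not exist \cite{PV,AH}. Bia\l ynicki-Birula \cite{BB} studied inverse systems of invariant morphisms from a variety, and the hull is an equivariant version of this idea. The closest earlier criterion in positive dimension is due to Arzhantsev, Celik and Hausen \cite{ACH}. It concerns actions of affine algebraic groups on normal varieties in which every invariant hypersurface is the zero set of an invariant function. Our \S\ref{sec:lim} is in the spirit of the finiteness criteria of Fogarty \cite{Fog} and Onoda \cite{Ono}. The use of Rosenlicht's theorem and of descending chains of stabilizers in Lemma~\ref{lem:bir} comes from \cite{BF20,AB}. Lemma~\ref{lem:arc} is an instance of the method of formal curves of Luna and Vust \cite{LV}, see also \cite[\S24]{Tim}.

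The commutative algebra, which involves no groups, is collected in \S\ref{sec:lim}. The hull is studied in \S\ref{sec:hull}, the four theorems are proved in \S\ref{sec:proofs}, and \S\ref{sec:ex} contains the examples.

\section{Birational limits}\label{sec:lim}

A morphism of varieties is \emph{birational} if it induces a bijection on generic points and isomorphisms of their residue fields. If such a morphism induces an isomorphism of local rings at a point, then it is an isomorphism over a neighborhood of the image of that point. Indeed, the local inverse is a section of a separated morphism, so it is a closed immersion, and its image is dense. The largest open set over which a morphism of varieties is an isomorphism commutes with flat base change.

\subsection{Local rings}

In this subsection $k$ is algebraically closed. We use three known results.
\begin{itemize}
\item \emph{Alterations} \cite{dJ}. Every irreducible variety is the image of a smooth irreducible variety under a proper generically finite morphism.
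\item \emph{Flattening} \cite[5.2.2]{RG}. Given a dominant morphism $\bfT\to\bfX$ of irreducible varieties, there is a blow-up of $\bfX$ over which the strict transform of $\bfT$ is flat.
\item \emph{Zariski's subspace theorem} \cite[\S10]{Abh}, \cite{Rat}. If $A\subseteq S$ is a local inclusion of local rings of irreducible $k$-varieties and $A$ is normal, then the ideals $\fm_S^n\cap A$ define the $\fm_A$-adic topology.
\end{itemize}
The first lemma is a form of Zariski's main theorem with no finiteness assumption on $R$.

\begin{lemma}\label{lem:zmt}
Let $A$ be the local ring at a closed point of a normal irreducible variety $\bfX$. Let $R\subseteq k(\bfX)$ be a local ring that dominates $A$ and has residue field $k$. Then $R=A$ in each of the following cases.
\begin{enumerate}
\item $\fm_A$ spans $\fm_R/\fm_R^2$, and $R$ is dominated by a local ring $S$ of an irreducible variety.
\item $\Omega_{R/A}=0$.
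\end{enumerate}
\end{lemma}

\begin{proof}
(1) The maps $A\to R/\fm_R^n$ are onto. Let $f=a/b\in R$ with $a,b\in A$, and choose $f_n\in A$ with $f-f_n\in\fm_R^n$. Then $a-bf_n\in\fm_S^n\cap A$, and this tends to $0$ in $A$ by the subspace theorem. The ideal $bA$ is closed, so $f\in A$.

(2) Since $\Omega_{R/k}\otimes k=\fm_R/\fm_R^2$, the ideal $\fm_A$ spans this space. It remains to find $S$. Take a smooth alteration $\bfX'\to\bfX$ and put $K=k(\bfX')$. Choose a valuation ring $V$ of $K$ which dominates $R$ and has residue field $k$. Let $S$ be the local ring of its center on $\bfX'$, and let $R'$ be the localization of $S[R]$ at the center of $V$. As $R'$ is a localization of a quotient of $S\otimes_AR$, we have $\Omega_{R'/S}=0$. We show that $R'=S$.

Let $t_1,\dots,t_n$ be regular parameters of $S$. The field $K$ is finite and separable over $k(t_1,\dots,t_n)$, so there is a Taylor homomorphism
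\[ \tau:K\to K[[u_1,\dots,u_n]],\qquad \tau(t_i)=t_i+u_i,\qquad \tau(f)\equiv f \pmod{(u)}. \]
Let $I$ be the kernel of the multiplication map $R'\otimes_kR'\to R'$. The module $I/I^2=\Omega_{R'/k}$ is generated by the elements $\delta_i=1\otimes t_i-t_i\otimes1$. Hence $(R'\otimes_kR')/I^m$ is spanned over $R'\otimes 1$ by monomials in the $\delta_i$. The homomorphism $a\otimes b\mapsto a\tau(b)$ sends $I^m$ into $(u)^m$ and $\delta_i$ to $u_i$. As $m$ is arbitrary, $\tau(R')\subseteq R'[[u]]$.

Reducing the coefficients modulo $\fm_{R'}$ gives a local homomorphism $\bar\tau:R'\to k[[u]]$ with $\bar\tau(t_i)=u_i$. Its restriction to $S$ is therefore the completion map, which is faithfully flat. If $a/b\in R'$ with $a,b\in S$, then $\bar\tau(b)$ divides $\bar\tau(a)$, so $b$ divides $a$ in $S$. Thus $R'=S$, and (1) applies.
\end{proof}

The second lemma is needed only for Theorem~\ref{thm:B}.

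\begin{lemma}\label{lem:unif}
Let $f:\bfT\to\bfX$ be a dominant morphism of irreducible varieties, with $\bfX$ normal. Let $\bfC\subseteq\bfX$ be closed and irreducible. Then there is a dense open $\bfC^0\subseteq\bfC$ such that
\[ \cO_{\bfT,t}\cap\cO_{\bfX,\bfC}=\cO_{\bfX,f(t)}\qquad\text{for all } t\in f^{-1}(\bfC^0). \]
\end{lemma}

\begin{proof}
Let $\bfX_1\to\bfX$ flatten $f$, with strict transform $\bfT_1$. Let $\pi:\bfX'\to\bfX$ be a smooth alteration that factors through $\bfX_1$. Over a finite extension of $k(\bfC)$, the components of the generic fiber of $\pi^{-1}(\bfC)\to\bfC$ are geometrically irreducible. Spreading out \cite[6.9.1, 9.7.7]{EGA}, we get a dense open $\bfC^0\subseteq\bfC$, a finite surjection $\bfC'\to\bfC^0$ with $\bfC'$ integral, and finitely many integral closed subschemes $\bfF_a$ covering $\bfX'\times_\bfX\bfC'$, each flat over $\bfC'$ with irreducible fibers.

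Let $x=f(t)\in\bfC^0$ and $h\in\cO_{\bfT,t}\cap\cO_{\bfX,\bfC}$. The function $h$ is regular at a point of $\bfT_1$ above $t$. By faithful flatness it is regular at a point of $\bfX_1$ above $x$, and hence at some point of $\pi^{-1}(x)$.

The polar divisor $\bfD$ of $h$ on $\bfX'$ is Cartier, and it misses the fiber over the generic point of $\bfC$. So each component of its pullback to $\bfF_a$ has codimension one and lies over a proper irreducible closed subset of $\bfC'$. The preimage of that subset in $\bfF_a$ is irreducible, so it equals the component. Thus the pullback of $\bfD$ is a union of fibers of $\bfF_a\to\bfC'$. It follows that $\pi^{-1}(x)$ is a finite union of closed sets, each contained in $\bfD$ or disjoint from it. Therefore $h$ is regular along a whole connected component of $\pi^{-1}(x)$.

This means that $h\in\cO_{\bfX'',x''}$, where $\bfX'\to\bfX''\to\bfX$ is the Stein factorization and $x''$ lies above $x$. By going down, every height one prime of $\cO_{\bfX,x}$ is contracted from $\cO_{\bfX'',x''}$. So $h$ has no pole through $x$, and $h\in\cO_{\bfX,x}$.
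\end{proof}

\subsection{Inverse systems}

Now $k$ is arbitrary. Let $(\bfX_j)$ be a directed inverse system of $k$-schemes of finite type. Its limit $\hX$ is the space of compatible families $x=(x_j)$, with the limit topology and with $\cO_{\hX,x}=\varinjlim\cO_{\bfX_j,x_j}$. We denote the projections by $p_j$. The constructible topology on each $\bfX_j$ is compact and Hausdorff. Hence $\hX$ is quasi-compact, and an inverse system of nonempty constructible subsets, or of nonempty fibers, has a nonempty limit. We refer to this as \emph{compactness}. Every irreducible closed subset of $\hX$ has a generic point; see \cite[Section 0A2U]{SP}.

\begin{prop}\label{prop:lim}
Let $(\bfX_j)_{j\geq0}$ be a directed inverse system of varieties with birational transition maps. Assume that $p_0^*\Omega_{\bfX_0/k}\to\Omega_{\hX/k}$ is onto. Then there is an index $m$ such that, for every $l\geq m$, the map $\bfX_l\to\bfX_m$ is an isomorphism over an open neighborhood of $p_m(\hX)$.
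\end{prop}

\begin{proof}
The hypothesis is preserved by extensions of $k$ and the conclusion descends, so we assume that $k$ is algebraically closed. Let $\nu_j:\bfN_j\to\bfX_j$ be the normalizations and let $\hN$ be their limit. The map $\hN\to\hX$ is onto by compactness.

\medskip\noindent{\bf Step 1:} $\cO_{\bfN_j,w_j}=\cO_{\bfN_0,w_0}$ for all $w\in\hN$ and all $j$.

To check this for a given $w$, we may enlarge the algebraically closed field $k$ so that $w$ is a rational point. Let $x$ be the image of $w$ in $\hX$ and put $A=\cO_{\bfN_0,w_0}$. Take the subring of $\cO_{\hN,w}$ generated by $A$ and the image of $\cO_{\hX,x}$, and let $R$ be its localization at the center of $w$. Then $\Omega_{R/A}=0$, so $R=A$ by Lemma~\ref{lem:zmt}. Thus $A$ contains the image of $\cO_{\bfX_j,x_j}$. Being normal and dominated by $\cO_{\hN,w}$, it contains $\cO_{\bfN_j,w_j}$.

Consequently each map $\bfN_l\to\bfN_j$ is an isomorphism over a neighborhood of the image of $\hN$. So $\hN$ is a subspace of $\bfN_0$, with the same residue fields. It follows that $\hX$ is a Noetherian space and that its residue fields $\kappa(x)$ are finitely generated over $k$.

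\medskip\noindent{\bf Step 2:} There is $j$ such that $\nu_j^{-1}(p_j(\hX))$ lies in the image of $\hN$.

Say that $x\in\hX$ is \emph{good at $j$} if every point of $\nu_j^{-1}(x_j)$ comes from a point of $\hN$ above $x$. By Step 1, the points of the finite sets $\nu_j^{-1}(x_j)$ which do not arise in this way form an inverse system. Its limit is empty. Hence every $x$ is good at some $j$, and then at all larger indices. By Noetherian induction, it suffices to show for each $x$ that all points in a dense open subset of $\overline{\{x\}}$ are good at a common index.

Choose $j$ such that $x$ is good at $j$ and $\kappa(x_j)=\kappa(x)$. Let $\bfC_l$ be the reduced closure of $x_l$. Let $\bfU\subseteq\bfC_j$ be a dense open set over which $\nu_j^{-1}(\bfC_j)$ is flat. For $l\geq j$ consider the morphism
\[ \nu_l^{-1}(\bfC_l)\longrightarrow\nu_j^{-1}(\bfC_j)\times_{\bfC_j}\bfC_l . \]
It is finite, because both sides are finite over $\bfC_l$. Over $\bfU$ the target is flat over $\bfC_l$, so its generic points lie above $x_l$. As $\kappa(x_l)=\kappa(x_j)$, the points of the target above $x_l$ correspond bijectively to those of $\nu_j^{-1}(x_j)$. They are all in the image, since $x$ is good at $j$. So the morphism is onto over $\bfU$.

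Now let $z\in\overline{\{x\}}$ with $z_j\in\bfU$. We have shown that each point of $\nu_j^{-1}(z_j)$ lifts to $\nu_l^{-1}(z_l)$ for every $l\geq j$. By compactness it lifts to a point of $\hN$ above $z$. Thus $z$ is good at $j$.

\medskip\noindent{\bf Step 3:} Conclusion.

Fix $j$ as in Step 2 and put $W=p_j(\hX)$. The map $\nu_j$ is closed. So for each $l\geq j$ there is an open $\bfV_l\supseteq W$ in $\bfX_j$ over which $\bfN_l\to\bfN_j$ is an isomorphism. Over $\bfV_l$, the variety $\bfX_l$ is the image of the finite $\bfV_l$-scheme $\bfN_l$. Hence it is proper and quasi-finite, that is, finite. It therefore corresponds to a coherent subalgebra $\cB_l$ of $\nu_{j*}\cO_{\bfN_j}|_{\bfV_l}$. The stalks of $\cB_l$ at the points of $W$ increase with $l$.

Extend each $\cB_l$ to a coherent submodule of $\nu_{j*}\cO_{\bfN_j}$. The sum of all these extensions is already the sum of finitely many of them. Let $m$ be larger than the indices of those. For $l\geq m$ the sheaves $\cB_l$ and $\cB_m$ have the same stalks along $W$, so they agree near $W$.
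\end{proof}

\section{The hull}\label{sec:hull}

We return to a scheme $\bfY$ with an action of $\Gamma$, and to its essential maps $\phi_j:\bfY\to\bfX_j$. We write $l\geq j$ if $\phi_j$ factors through $\phi_l$ by a $\bfG$-equivariant morphism. We put $\bfP=\bfG\times\bfY$ and map it to $\bfX_j$ by $(g,y)\mapsto g\phi_j(y)$.

\subsection{Essential maps}

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item The essential maps form a directed inverse system with schematically dominant transition maps. Every geometrization factors through one of them.
\item $\hY$ is geometrically reduced iff all the $\bfX_j$ are varieties. This is the case if $\bfY$ is geometrically reduced, and then the maps $\bfP\to\bfX_j$ are dominant.
\item $\bfY$ is representable iff the system has a largest element and this element is a variety. It is then the initial geometrization.
\end{enumerate}
\end{lemma}

\begin{proof}
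(1) By Noetherianity, an equivariant map from $\bfY$ factors through a smallest stable closed subscheme of its target. Applied to products, this shows that the system is directed. The equalizer of two $\bfG$-equivariant morphisms is a stable closed subscheme, so a factorization through an essential map is unique. The schematic image of $\bfX_l\to\bfX_j$ is stable, so it is $\bfX_j$.

(2) A subalgebra of a product of geometrically reduced algebras is geometrically reduced, as one checks on finite extensions of $k$. Let $\bfU\subseteq\bfX_j$ be open and $0\neq f\in\cO(\bfU)$. By (1), the supports of the pullbacks of $f$ form an inverse system of nonempty constructible sets. So $f$ is nonzero in some local ring of $\hY$. This proves the ``only if'' direction, and the converse is clear.

Assume that $\bfY$, hence $\bfP$, is geometrically reduced. The reduced closure of the image of $\bfP$ is stable because $\bfG$ is smooth, so it is $\bfX_j$. Thus $\cO(\bfU)$ embeds in the algebra of functions on the preimage of $\bfU$ in $\bfP$.

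(3) The ``if'' direction follows from (1). Conversely, let $\phi:\bfY\to\bfX$ be initial, and assume that it factors through a stable closed subscheme $\bfZ$. The relative spectrum of $\cO_\bfX\times_{\cO_\bfZ}\cO_\bfX\subseteq\cO_\bfX^2$ is an object of $\cC$. It has two equivariant sections over $\bfX$, whose equalizer is $\bfZ$. They agree on $\bfY$, so they are equal and $\bfZ=\bfX$. Thus $\phi$ is essential. If $\bfX_j$ is a stable closed subscheme of $\bfX'\in\cC$, then the induced map $\bfX\to\bfX'$ lands in $\bfX_j$, because $\phi$ is essential. So $\phi$ is the largest element.
\end{proof}

Assume that $\hY$ is geometrically reduced and has finitely many generic points $\xi^a$. By compactness each generic point of $\bfX_j$ lifts to $\hY$, so it is one of the $\xi^a_j$. For large $j$ none of the $\xi^a_j$ specializes to another, so they are exactly the generic points of $\bfX_j$. The algebras of rational functions $k(\bfX_j)$ then form an increasing family, and $k(\hY)^\bfG$ is by definition the union of the $k(\bfX_j)^\bfG$.

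We use Rosenlicht's theorem \cite[Theorem 2]{Ros} in the following form. Over an algebraically closed field, every $\bfX\in\cC$ has a dense stable open subset which maps onto a variety $\bfS$ with $k(\bfS)=k(\bfX)^\bfG$, in such a way that the geometric fibers are, as sets, orbits.

\begin{lemma}\label{lem:bir}
Assume that the $\bfX_j$ are varieties. Assume also that, above some index, the transition maps take generic points to generic points and induce isomorphisms of the algebras $k(\bfX_j)^\bfG$. Then the transition maps are birational above some index.
\end{lemma}

\begin{proof}
The statement concerns only the system $(\bfX_j)$, and the formation of $k(\bfX_j)^\bfG$ commutes with algebraic extensions of $k$. So we assume that $k$ is algebraically closed. The primitive idempotents of $k(\bfX_j)^\bfG$ correspond to the $\bfG(k)$-orbits of irreducible components. Treating them separately, we assume that $F=k(\bfX_j)^\bfG$ is a field.

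Choose compatible generic points $\xi_j\in\bfX_j$, and view them as $K$-points for one algebraically closed field $K$. Their stabilizers $\bfH_j$ form a decreasing family of closed subschemes of $\bfG_K$, so they are constant above some index. Consider the generic fiber of a Rosenlicht quotient of $\bfX_j$. It is geometrically reduced over $F$, because a field is separable over the fixed field of a group of automorphisms. Its base change to $K$ is thus a reduced orbit, namely $\bfG_K/\bfH_j$. So the transition maps eventually induce isomorphisms of these generic fibers.
\end{proof}

\subsection{Normal schemes}

In this subsection $k$ is algebraically closed, $\bfY$ is normal and Noetherian, and $\Gamma$ permutes its components transitively.

\begin{lemma}\label{lem:normal}
Every component of $\bfP$ dominates a component of $\bfX_j$. The normal $\bfX_j$ are cofinal, and $k(\bfX_j)^\bfG\subseteq k(\bfY)^\Gamma$. If the field $k(\bfY)^\Gamma$ is finitely generated, then {\rm (a)} holds and the transition maps are birational above some index.
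\end{lemma}

\begin{proof}
The group $\bfG(k)\times\Gamma$ acts on $\bfP$ by $(g,\gamma)(h,y)=(gh\gamma^{-1},\gamma y)$, and it permutes the components transitively. The dominant map $\bfP\to\bfX_j$ is $\bfG$-equivariant and $\Gamma$-invariant. This gives the first assertion. As $\bfP$ is normal, the map lifts equivariantly to the normalization of $\bfX_j$.

The preimage in $\bfY$ of a dense stable open set is nonempty and invariant, hence dense. So $\bfG$-invariant rational functions pull back to $\bfY$. Finally, $\hY$ has finitely many components since the image of $\bfP$ is dense in it, and subfields of finitely generated fields are finitely generated. We conclude by Lemma~\ref{lem:bir}.
\end{proof}

A discrete valuation of a finitely generated field over $k$ is \emph{divisorial} if the transcendence degree of its residue field is one less than that of the field. By Abhyankar's inequality, its restriction to a subfield is then divisorial or trivial.

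Let $\bfD$ be a prime divisor of $\bfY$ and let $\phi:\bfY\to\bfX$ be essential. The order of vanishing along $\bfG^0\times\bfD\subseteq\bfP$ restricts to a valuation $v_\bfD$ on the function field of a component of $\bfX$. Its center is the closure of the image of $\bfG^0\times\bfD$.

\begin{lemma}\label{lem:arc}
If $k(\bfX)^\bfG$ has transcendence degree at most one, then $v_\bfD$ is divisorial or trivial.
\end{lemma}

\begin{proof}
Embed $\cO_{\bfY,\bfD}$ by a local $k$-homomorphism in $\kappa[[\pi]]$, with $\kappa$ algebraically closed, and put $K=\kappa((\pi))$. We get a point $\alpha\in\bfX(K)$. Up to a positive factor, $v_\bfD(f)$ is the order of the function $g\mapsto f(g\alpha)$ along the special fiber of $\bfG^0_{\kappa[[\pi]]}$. This description remains valid if we replace $K$ by a finite extension, or $\alpha$ by $u\alpha$ with $u\in\bfG^0(\kappa[[\pi]])$.

By Rosenlicht's theorem there is a point or an integral curve $\bfB\subseteq\bfX$ such that $\bfG\cdot\bfB$ contains a dense stable open set. After a finite extension of $K$ we may write $\alpha=hb$ with $h\in\bfG(K)$ and $b\in\bfB(K)$. Choose a nonzero $t\in K$ of positive order such that $b$ is defined over the algebraic closure $E$ of $\kappa(t)$ in $K$. The field $K$ is finite and separable over $\kappa((t^{1/q}))$, for some power $q$ of the characteristic exponent. So $E$ is dense in $K$ by Krasner's lemma. Using \'etale coordinates on $\bfG$, we see that $\bfG(E)$ is dense in $\bfG(K)$. The subgroup $\bfG^0(\kappa[[\pi]])$ is open, so we may assume that $h\in\bfG(E)$.

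Now $\alpha$ is defined over a field $E_0\subseteq E$ which is finite over $\kappa_0(t)$, for some $\kappa_0\subseteq\kappa$ finitely generated over $k$. The order in $\pi$ is divisorial on $E_0$, and hence on $E_0(\bfG^0)$. The valuation $v_\bfD$ is its restriction along $f\mapsto f(g\alpha)$.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:A}}

If $\bfY$ is representable, then $\hY$ is a variety by Lemma~\ref{lem:basic}. If $\hY$ is a variety, then (a) and (b) are clear, and (c) is Chevalley's theorem.

Assume (a) and (b). By (a), the $\bfX_j$ are varieties and the algebras $k(\bfX_j)^\bfG$ are eventually constant. By Lemma~\ref{lem:bir}, the transition maps are eventually birational. By (b), each point of $\hY$ has a neighborhood on which $p_j^*\Omega_{\bfX_j/k}\to\Omega_{\hY/k}$ is onto for some $j$. As $\hY$ is quasi-compact, a single $j$ works everywhere. So Proposition~\ref{prop:lim} applies, and gives an index $m$. For $l\geq m$, the largest open set over which $\bfX_l\to\bfX_m$ is an isomorphism is stable, and it contains $\phi_m(\bfY)$. Every geometrization factors through some such $\bfX_l$. Hence $\phi_m$ is locally initial.

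Conversely, let $\phi:\bfY\to\bfX$ be locally initial. The stable open neighborhoods of $\phi(\bfY)$ are essential and they are cofinal in the system. So $\hY$ is their intersection, with the restricted structure sheaf. This gives (a) and (b).

The intersection is closed under generization. If (c) holds, it is therefore open, and it is the smallest stable open neighborhood of $\phi(\bfY)$. A smallest neighborhood is the largest element of the system, so it represents $\bfY$ by Lemma~\ref{lem:basic}. This closes the circle of implications and proves the ``moreover'' part. \qed

\subsection{Proof of Theorem~\ref{thm:B}}

The hull of a finite disjoint union of invariant open subsets is the disjoint union of their hulls. So we assume that $\Gamma$ permutes the components of $\bfY$ transitively. Then (a) holds by Lemma~\ref{lem:normal}, and we may restrict to normal $\bfX_j$ with birational transition maps. It is clear that (b) implies the finite dimensionality of the cotangent spaces. We prove the converse.

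For $t\in\bfP$ let $t_j$ be its image in $\bfX_j$, and put $R_t=\bigcup_j\cO_{\bfX_j,t_j}\subseteq\cO_{\bfP,t}$. Say that $t$ is \emph{settled at $j$} if $R_t=\cO_{\bfX_j,t_j}$. Equivalently, each $\bfX_l\to\bfX_j$ is an isomorphism over a neighborhood of $t_j$. This property passes to larger indices and to generizations of $t$.

A closed point $t$ is a $\bfG(k)$-translate of a closed point of $\bfY$. So the cotangent space of $R_t$ is finite dimensional, and it is spanned by the maximal ideal of some $\cO_{\bfX_j,t_j}$. By Lemma~\ref{lem:zmt}(1), $t$ is settled at $j$. Thus every point of $\bfP$ is settled at some index.

Let $t$ be settled at $j$, and apply Lemma~\ref{lem:unif} to $\bfC=\overline{\{t_j\}}$. For $s\in\overline{\{t\}}$ with $s_j\in\bfC^0$ we get
\[ R_s\subseteq\cO_{\bfP,s}\cap R_t=\cO_{\bfP,s}\cap\cO_{\bfX_j,\bfC}=\cO_{\bfX_j,s_j}, \]
so $s$ is settled at $j$ as well. By Noetherian induction, all points of $\bfP$ are settled at one index $j$. Then $\phi_j$ is locally initial, and (b) holds by Theorem~\ref{thm:A}. \qed

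\subsection{Proof of Theorem~\ref{thm:C}}

Let $\phi:\bfY\to\bfX$ be essential and let $\bfZ\subseteq\bfX$ be a stable closed subset. The set $\phi^{-1}(\bfZ)$ is invariant and clopen. If it is all of $\bfY$, then $\bfZ=\bfX$ as sets. Indeed, $\phi$ then factors through $\bfZ$ if $\bfY$ is reduced, and through an infinitesimal neighborhood of $\bfZ$ if $\bfY$ is quasi-compact.

\begin{proof}[Proof of the ``only if'' part]
Let $\phi$ be initial. Then $\hY=\bfX$ is geometrically reduced, and maps to $\bA^1$ show that $\cO(\bfY)^\Gamma=\cO(\bfX)^\bfG$. In particular, the idempotent of $\phi^{-1}(\bfZ)$ gives a stable decomposition $\bfX=\bfX'\sqcup\bfX''$ with $\phi^{-1}(\bfX')=\phi^{-1}(\bfZ)$. The set $\bfZ\cap\bfX''$ misses $\phi(\bfY)$, so it is empty by Theorem~\ref{thm:A}. The set $\bfZ\cup\bfX''$ contains $\phi(\bfY)$, so it is $\bfX$. Hence $\bfZ=\bfX'$, and every stable closed set is open.

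It follows that for $f\in\cO(\bfX)^\bfG$, the fibers of $f$ over the closed points of $\bA^1$ form a finite open cover of $\bfX$. So $f$ is algebraic over $k$. The elements of $k(\bfX)$ that are algebraic over $k$ form a finite $k$-algebra.
\end{proof}

\begin{proof}[Proof of the ``if'' part]
The algebra $\cO(\bfY)^\Gamma$ has finitely many idempotents, and we may treat the corresponding pieces of $\bfY$ separately. They inherit the hypotheses. So we assume that $\bfY$ is nonempty and has no nontrivial invariant clopen subset. By the opening remark, every nonempty stable open subset of the variety $\bfX_j$ contains $\phi_j(\bfY)$, and is therefore dense.

This has two consequences. First, $k(\bfX_j)^\bfG$ is a field which embeds in $\cO(\bfY)^\Gamma$, so these fields are eventually constant. Second, the transition maps take generic points to generic points. Indeed, the components of $\bfX_l$ which dominate a component of $\bfX_j$ form a stable closed set with nonempty interior. By Lemma~\ref{lem:bir} there is $j$ such that all the maps $\bfX_l\to\bfX_j$ are birational. Each of them is an isomorphism over a nonempty stable open set, so $\phi_j$ is locally initial.

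Since $k(\bfX_j)^\bfG$ is finite over $k$, Rosenlicht's theorem shows that the union $\bfU$ of the open orbits in $(\bfX_j)_{\bar k}$ is dense. It is defined over $k$, and it is contained in every dense stable open set. So $\bfU$ is the smallest stable open neighborhood of $\phi_j(\bfY)$, and it represents $\bfY$.
\end{proof}

The last assertion of the theorem follows from Lemma~\ref{lem:basic}(2).

\subsection{Proof of Theorem~\ref{thm:D}}

Put $F=k(\bfY)^\Gamma$. The assumption on codimensions has three consequences.
\begin{enumerate}
\item[(i)] Let $\bfD$ be an invariant divisor. Its components are disjoint, and each invariant closed subset of $\bfD$ is a union of components. By Theorem~\ref{thm:C}, $\bfD$ is representable iff $\cO(\bfD)^\Gamma$ is finite over $k$. In that case every geometrization maps each component of $\bfD$ into a single orbit.
\item[(ii)] If $\bfS$ is a projective model of a finitely generated subfield of $F$, then the rational map $\bfY\dashrightarrow\bfS$ is a morphism. Indeed, its indeterminacy locus is invariant and has codimension at least two.
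\item[(iii)] An essential map $\bfY\to\bfX$ lifts to the blow-up of any nowhere dense stable closed subscheme. Indeed, the pullback of the ideal is invertible outside an invariant closed set of codimension at least two.
\end{enumerate}
By (i), we may assume throughout that $\cO(\bfD)^\Gamma$ is finite over $k$ for all invariant divisors. We must show that $\bfY$ is representable iff $F$ is as stated.

\begin{proof}[Proof of the ``only if'' part]
Let $\bfX$ represent $\bfY$. The maps in (ii) factor through $\bfX$, so $F=k(\bfX)^\bfG$ is finitely generated. Let $\bfS$ be a normal projective model of $F$, and assume that $\dim\bfS>0$. The fiber of $\bfX\to\bfS$ over a general closed point $s$ is nonempty and has codimension $\dim\bfS$. By (ii), $\bfX\to\bfS$ lifts to the blow-up of $s$, so this fiber is locally defined by one equation. Hence $\bfS$ is a curve. All but finitely many fibers are nonempty. Each nonempty fiber over a closed point is stable and closed, so it meets the image of $\bfY$.
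\end{proof}

\begin{proof}[Proof of the ``if'' part]
Let $\bfS$ be the point or the smooth projective curve with function field $F$. By (ii) and Lemma~\ref{lem:normal}, there is an essential map $\phi:\bfY\to\bfX$ through which $\bfY\to\bfS$ factors, with $\bfX$ normal, and above which all transition maps are birational. By Rosenlicht's theorem there is a dense stable open $\bfU\subseteq\bfX$ whose nonempty fibers over $\bfS$ are orbits. They have codimension at most one.

The complement of $\phi^{-1}(\bfU)$ is an invariant divisor, possibly empty. By (i) it has finite image in $\bfS$. So, after removing finitely many fibers from $\bfU$, we may assume that every orbit in $\bfU$ meets $\phi(\bfY)$.

Let $\bfD_1,\dots,\bfD_r$ be the components of the complement of $\phi^{-1}(\bfU)$. The valuations $v_{\bfD_a}$ have centers outside $\bfU$, so they are nontrivial. They are divisorial by Lemma~\ref{lem:arc}. We now use Zariski's lemma \cite[Lemma 2.45]{KM}: after finitely many successive blow-ups of its center, a divisorial valuation ring becomes the local ring of its center.

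The center of $v_{\bfD_a}$ is $\bfG^0$-stable, so it has finitely many translates. Near its generic point, blowing it up is the same as blowing up the reduced union of these translates. By (iii), $\phi$ lifts to the latter blow-up, which does not change $\bfU$. Repeating this and then normalizing, we may assume that all the centers are divisors in $\bfX$.

By (i), $\bfD_a$ maps into a single orbit $\bfO_a$, which now has codimension one. The closure of $\bfO_a$ is a union of components of $\bfX\setminus\bfU$. The union of the other components is stable, so it does not meet $\bfO_a$. Hence
\[ \bfX'=\bfU\cup\bfO_1\cup\dots\cup\bfO_r \]
is a stable open neighborhood of $\phi(\bfY)$. All of its orbits have codimension at most one and lie in the image of $\bfP$.

Let $\bfX_l\to\bfX'$ be a transition map. A generic point of an orbit of $\bfX'$ lifts to $\bfX_l$, and its local ring is a field or a discrete valuation ring. So the birational map $\bfX_l\to\bfX'$ is an isomorphism over that point. The locus over which it is not an isomorphism is thus a stable closed set containing no orbit, and is empty. By Lemma~\ref{lem:basic}, $\bfX'$ represents $\bfY$.
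\end{proof}

Finally, let $\bfY$ be a variety. A function in $\cO(\bfD)^\Gamma$ is locally constant, since otherwise one of its level sets would give an invariant closed set of codimension two. The field $F$ is finitely generated. The general fiber of the map in (ii) is invariant and has codimension $\dim\bfS$, so $\dim\bfS\leq1$. The image is constructible and dense, hence cofinite. So the second condition of the theorem holds.

\section{Examples}\label{sec:ex}

\begin{example}\label{ex:indep}
Let $\bfG$ and $\Gamma$ be trivial and let $\bfY=\Spec(L)$. The spectra of the finitely generated subalgebras of $L$ are cofinal, so $\hY=\bfY$. Each of the following algebras violates just one of the requirements of Theorem~\ref{thm:A}.
\begin{itemize}
\item $k[\epsilon]/(\epsilon^2)$ is not reduced.
\item $\bigcup_nk[t^{\pm1/\ell^n}]$, for a prime $\ell$ invertible in $k$, violates the finite generation in (a). Its differentials are generated by $dt$, and it is integral over $k[t^{\pm1}]$.
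\item $k+xk[x,y]$ violates (b), because the elements $xy^n$ are independent in the cotangent space at the origin. It satisfies (c), because $\bA^2$ maps onto its spectrum.
\item $k(t)$ violates (c).
\end{itemize}
\end{example}

In the remaining examples $k$ is algebraically closed.

\begin{example}
Let $\Gamma=k^\times$ act on $\bfY=\Spec(k[\epsilon]/(\epsilon^2))$ by scaling $\epsilon$, so that $\cO(\bfY)^\Gamma=k$. For trivial $\bfG$, the point represents $\bfY$. For $\bfG=\mathbb{G}_m$, the scheme $\bfY$ is itself a stable closed subscheme of $\bA^1$. So its hull is not reduced and it is not representable. Thus the condition on $\hY$ in Theorem~\ref{thm:C} cannot be dropped, and it does not force $\bfY$ to be reduced.
\end{example}

\begin{example}
Let $\Gamma=k^2$ act on $\mathbb{P}^2$ by translations, and let $\bfY$ be the spectrum of the local ring of the line at infinity. Then $k(\bfY)^\Gamma=k$, and for trivial $\bfG$ the point represents $\bfY$. Now take $\bfG=\mathbb{G}_a^2$, which fixes every point of that line. The image in $\mathbb{P}^2$ of a representing variety would contain the generic point of the line and none of its closed points. This is impossible, so the divisors cannot be left out of Theorem~\ref{thm:D}.
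\end{example}

\begin{example}\label{ex:two}
We add symmetries to a classical action without a categorical quotient, see \cite[\S4.3]{PV} and \cite[Example 4.1]{ACH}. Let $V=\bA^2$, $\bfY=V\times V$, $\bfG=V\rtimes\mathrm{SL}_2$ and $\Gamma=\bfG(k)\times k$. We map $\Gamma$ to $\bfG(k)$ by the projection, and let it act by
\[ (b,g,\lambda)\cdot(a,c)=(ga+\lambda gc+b,\ gc). \]
There are two orbits of closed points, $\{c\neq0\}$ and $\{c=0\}$. In particular, no invariant closed subset carries a nonconstant invariant rational function. For the trivial group in place of $\bfG$, the point represents $\bfY$. We claim that $\bfY$ is not representable for $\bfG$.

Let $\bfG$ act on $\bA^3=V\times\bA^1$ by $(b,g)\cdot(c,z)=(gc,\,z+\det(b,gc))$. Then
\[ \phi(a,c)=(c,\det(a,c)) \]
is a geometrization. Over $\{c\neq0\}$ it is a torsor for the action of $\lambda$, so the $\lambda$-invariant polynomials on $\bfY$ are the elements of $k[c,z]$. The points $(0,z)$ are fixed by $\bfG$, and those with $z\neq0$ are not in the image of $\phi$.

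Suppose that $\psi:\bfY\to\bfX$ is initial, and write $\phi=\theta\circ\psi$. Removing one fixed point at a time from $\bA^3$, we see that $\theta$ misses $(0,z)$ for every $z\neq0$. Let $\bfU$ be an affine neighborhood of $\psi(0)$. Then $\psi^{-1}(\bfU)$ is affine, so it has the form $\{h\neq0\}$ with $h$ square-free and $h(0)\neq0$. The map $\psi$ is $\lambda$-invariant. So $\lambda$ multiplies $h$ by a scalar, which equals $1$ since $\lambda$ fixes the origin. Hence $h\in k[c,z]$, and $\psi^*\cO(\bfU)\subseteq k[c,z]_h$. This gives a section of $\theta$ over $\{h\neq0\}\subseteq\bA^3$. That set contains $(0,z)$ for almost all $z$, a contradiction.

The open orbit $\{c\neq0\}$ is representable by Theorem~\ref{thm:C}, and its algebra of functions is $\cO(\bfY)$. So the equivalence in \cite{AB} between the representability of a scheme and that of its algebra of functions also fails in positive dimension.
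\end{example}

\begin{thebibliography}{ACH13}

\bibitem[Abh66]{Abh}
S.~S. Abhyankar.
\newblock {\em Resolution of singularities of embedded algebraic surfaces}.
\newblock Academic Press, 1966.

\bibitem[AH00]{AH}
A.~A'Campo-Neuen and J.~Hausen.
\newblock Examples and counterexamples for existence of categorical quotients.
\newblock arXiv:math/0002096, 2000.

\bibitem[AB23]{AB}
A.~Aizenbud and U.~Bader.
\newblock Geometric representations of group actions.
\newblock arXiv:2304.01337, 2023.

\bibitem[ACH09]{ACH}
I.~V. Arzhantsev, D.~Celik, and J.~Hausen.
\newblock Factorial algebraic group actions and categorical quotients.
\newblock arXiv:0908.0443, 2009.

\bibitem[BF20]{BF20}
U.~Bader and A.~Furman.
\newblock Super-rigidity and non-linearity for lattices in products.
\newblock {\em Compos. Math.}, 156(1):158--178, 2020.

\bibitem[BB01]{BB}
A.~Bia\l ynicki-Birula.
\newblock Categorical quotients.
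\newblock {\em J. Algebra}, 239:35--55, 2001.

\bibitem[dJ96]{dJ}
A.~J. de~Jong.
\newblock Smoothness, semi-stability and alterations.
\newblock {\em Publ. Math. IH\'ES}, 83:51--93, 1996.

\bibitem[Fog83]{Fog}
J.~Fogarty.
\newblock Geometric quotients are algebraic schemes.
\newblock {\em Adv. Math.}, 48:166--171, 1983.

\bibitem[EGA]{EGA}
A.~Grothendieck.
\newblock \'El\'ements de g\'eom\'etrie alg\'ebrique IV.
\newblock {\em Publ. Math. IH\'ES}, 24 and 28, 1965--1966.

\bibitem[KM98]{KM}
J.~Koll\'ar and S.~Mori.
\newblock {\em Birational geometry of algebraic varieties}.
\newblock Cambridge University Press, 1998.

\bibitem[LV83]{LV}
D.~Luna and Th.~Vust.
\newblock Plongements d'espaces homog\`enes.
\newblock {\em Comment. Math. Helv.}, 58:186--245, 1983.

\bibitem[Ono84]{Ono}
N.~Onoda.
\newblock Subrings of finitely generated rings over a pseudo-geometric ring.
\newblock {\em Japan. J. Math.}, 10:29--53, 1984.

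\bibitem[PV94]{PV}
V.~L. Popov and E.~B. Vinberg.
\newblock Invariant theory.
\newblock In {\em Algebraic geometry IV}, Encyclopaedia Math. Sci. 55. Springer, 1994.

\bibitem[Rat68]{Rat}
L.~J. Ratliff, Jr.
\newblock A characterization of analytically unramified semi-local rings and applications.
\newblock {\em Pacific J. Math.}, 27(1), 1968.

\bibitem[RG71]{RG}
M.~Raynaud and L.~Gruson.
\newblock Crit\`eres de platitude et de projectivit\'e.
\newblock {\em Invent. Math.}, 13:1--89, 1971.

\bibitem[Ros56]{Ros}
M.~Rosenlicht.
\newblock Some basic theorems on algebraic groups.
\newblock {\em Amer. J. Math.}, 78:401--443, 1956.

\bibitem[Sta]{SP}
The Stacks Project Authors.
\newblock {\em Stacks Project}.
\newblock \texttt{https://stacks.math.columbia.edu}.

\bibitem[Tim11]{Tim}
D.~A. Timashev.
\newblock {\em Homogeneous spaces and equivariant embeddings}.
\newblock Encyclopaedia Math. Sci. 138. Springer, 2011.

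\end{thebibliography}
\end{document}
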